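\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\x}{\times}
\newcommand{\tB}{\tilde{B}}
\newcommand{\EG}{\underline{E}G}
\newcommand{\Kg}{K^{geo}}
\newcommand{\Kt}{K^{top}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The range of the analytic index for proper Lie groupoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baum and Connes first described the left-hand side of their conjecture by
symbols of invariant elliptic families on proper $G$-manifolds. It is now
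defined as the equivariant K-homology of the universal proper $G$-space. We
show that for Lie groupoids the two descriptions do not agree in general. For
a certain bundle of abelian Lie groups, the modern conjecture holds but the
analytic indices fail to span the K-theory, even rationally. The same
obstruction defeats the Baum--Douglas model for proper actions of general Lie
groups. For Hausdorff foliation groupoids, we show that the two descriptions
do agree.
\end{abstract}

\maketitle

\section{Introduction}

A Lie groupoid $G$ has a group $\Kg_{*}(G)$ of geometric cycles, a topological
K-theory group $\Kt_{*}(G)$, and a comparison map $\lambda$ from the first to
the second. Our main result decides whether $\lambda$ is always an
isomorphism.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] There is a Hausdorff Lie groupoid $G$ with compact unit space, which
is a bundle of connected abelian groups, and a surjective homomorphism
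$K_{0}(C^{*}_{red}(G))\to\Z$ that vanishes on the analytic index of every
geometric cycle. For this $G$, neither the geometric assembly map nor
$\lambda$ is rationally surjective.
\item[(ii)] If $G$ is a Hausdorff Lie groupoid with discrete isotropy groups,
for example a Hausdorff holonomy groupoid of a foliation, then $\lambda$ is an
isomorphism.
\end{enumerate}
\end{theorem}

The problem arises from the two formulations of the Baum--Connes conjecture.
The original one (\cite{BC}, and \cite[II.10]{Connes} for Lie groupoids) asks
that every class in $K_{*}(C^{*}_{red}(G))$ be the index of an invariant symbol
on a proper $G$-manifold, uniquely up to Gysin maps. The later one (\cite{BCH},
and \cite{Tu1} for groupoids) admits arbitrary Kasparov cycles on arbitrary
proper $G$-spaces. Tu proved the later one for amenable groupoids (\cite{Tu2}).
Part (i) shows that his theorem is false in the original formulation. The
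counterexamples of Higson, Lafforgue and Skandalis (\cite{HLS}) are of another
kind: they come from a failure of exactness, and cannot be amenable.

The earlier comparison results known to us are all positive. Geometric and
analytic equivariant K-homology agree for proper actions of discrete groups
(Baum, Higson and Schick, \cite{BHS}), compact Lie groups (Baum, Oyono-Oyono,
Schick and Walter, \cite{BOSW}) and almost connected Lie groups (Guo, Mathai
and Wang, \cite{GMW}). Emerson and Meyer treat proper groupoids under
hypotheses involving equivariant vector bundles (\cite{EM2}). Carrillo Rouse
and Wang (\cite{CW}) construct the geometric assembly map for all Lie
groupoids, relate it to the analytic one, and give cases of isomorphism. Our
method also shows that the three theorems about groups have no common
extension to all Lie groups.

\begin{theorem}\label{groups}
There is a Lie group $H$, whose identity component is a $4$-torus, and a finite
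proper $H$-CW complex $X$, such that the Baum--Douglas cycles do not span
$KK_{1}^{H}(C_{0}(X),\C)\otimes\Q$.
\end{theorem}

A related construction is Paterson's treatment of the analytic index
(\cite{Paterson}), which builds on the work of Phillips (\cite{Phillips}). It
regards the groupoid index as an Atiyah--Singer families index, carried by an
invariant Fredholm morphism of a Hilbert bundle, and it replaces freeness of
the action by averaging. In our setting, an index can be restricted to
each unit and computed there. We compute it at two units separated by a region
where the action need not be free. For an elliptic family on a manifold the two
answers turn out to be equal. For a general K-theory class they are not,
because the Dirac family along the fibers in that region can be made
invertible.

Torus bundles with infinite monodromy are the standard examples of a shortage
of equivariant vector bundles (\cite{Phillips,LO}). Part (i) does not follow
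from that shortage, since the symbols in a geometric cycle are already allowed
to be infinite-dimensional. What we need is a torus bundle whose action on
itself does not bound. The familiar hyperbolic $2$-torus bundles over the
circle do bound, by Hirzebruch's resolution of cusps (\cite{Hirz}), and we use
instead a $4$-torus bundle over a product of two Shimura curves. Actions of
this kind are pure F-structures in the sense of \cite{CG}. The nerve argument
that we apply to them is modelled on the vanishing theorems of Gromov
(\cite{Gromov}) and Yano (\cite{Yano}). For part (ii), we follow \cite{BHS} in
thickening proper spaces to manifolds, the necessary vector bundles being
supplied by a theorem of Pardon (\cite{Pardon}). We do not consider
non-Hausdorff groupoids, and we do not determine the kernel of $\lambda$ in
(i).

The second section recalls the two groups and computes the index at a single
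unit. The third constructs the torus bundle and proves that it does not bound.
Theorem~\ref{main}(i) is deduced in the fourth section and
Theorem~\ref{groups} in the fifth. The last section deals with foliation
groupoids.

\section{Preliminaries on geometric cycles}

Groupoids, $G$-spaces and manifolds are second countable, locally compact and
Hausdorff. Cohomology is \v{C}ech cohomology with rational coefficients, and
$H_{c}^{*}$ denotes compact supports.

Let $G$ be a Lie groupoid with unit space $G^{0}$. A {\em $G$-manifold} is a
manifold $P$ with a smooth action of $G$ whose anchor $P\to G^{0}$ is a
submersion. The anchor need not be onto, and the components of $P$ may have
different dimensions. We write $P^{u}$ for the fibers, $P*P'$ for the fibered
product over $G^{0}$, and $TP$ for the real tangent bundle {\em along the
fibers}. A $G$-space $Y$ is {\em $G$-compact} if $Y/G$ is compact. For proper
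actions, averaging against a $G$-partition of unity
(\cite[\S\S 3, 4]{Paterson}) provides invariant metrics and invariant Urysohn
functions. In particular we identify $TP$ with its dual.

For a proper $G$-space $Y$, put $K_{G}^{*}(Y)=K_{*}(C_{0}(Y)\rtimes G)$. This
group is contravariant for proper $G$-maps, covariant for inclusions of
invariant open sets, and continuous for increasing unions of such sets. If the
action is free, it is $K^{*}(Y/G)$ by Morita equivalence (\cite{MRW}).

A {\em geometric cycle} is a pair $(P,x)$, where $P$ is a proper $G$-manifold
and $x\in K_{G}^{*}(TP)$. The fiberwise tangent groupoid deforms $TP$
equivariantly into the pair groupoid $P*P$. Taking crossed products by $G$, it
carries $x$ to the {\em analytic index}
\[ \ind(P,x)\in K_{*}(C^{*}_{red}(G)) \]
(\cite[II.10]{Connes}, \cite{CW}). The group $\Kg_{*}(G)$ consists of the
geometric cycles, added by disjoint union, modulo the relations
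$(P,x)\sim(P',f_{!}x)$ for smooth $G$-maps $f:P\to P'$. The geometric assembly
map is induced by $\ind$.

For a proper $G$-space $Y$, put
\[ h_{*}(Y)=\varinjlim KK_{*}^{G}(C_{0}(Y'),C_{0}(G^{0})), \]
where $Y'$ runs over the $G$-compact invariant subsets of $Y$. By definition,
$\Kt_{*}(G)=h_{*}(\EG)$, where $\EG$ is the universal proper $G$-space. The
second Poincar\'e duality of Emerson and Meyer (\cite[\S\S 6, 7]{EM1}) gives,
for each proper $G$-manifold $P$, an isomorphism
\begin{equation}\label{dual}
K_{G}^{*}(TP)\cong h_{*}(P),
\end{equation}
which takes a symbol to the class of its operator. We take the Gysin map
$f_{!}$ to be the map that corresponds to $f_{*}$ under (\ref{dual}). (Only the
injectivity in Theorem~\ref{main}(ii) uses this description of $f_{!}$.) The
map $\lambda$ is induced by (\ref{dual}) and the classifying maps $P\to\EG$.
Its composite with Tu's assembly map is the geometric assembly map
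(\cite{CW,EM1}).

Suppose now that $G$ is a bundle of groups, and that for some unit $u$ the
group $G^{u}$ is an oriented vector space of dimension $4$. Restriction to $u$,
the Fourier transform and Bott periodicity give a homomorphism
\[ d_{u}:K_{0}(C^{*}_{red}(G))\to K_{0}(C^{*}(G^{u}))=K^{0}((G^{u})^{*})=\Z. \]
A proper action of $G^{u}$ is free. We orient $TP^{u}/G^{u}$ using the
symplectic orientation of $TP^{u}$ and the orientation of $G^{u}$.

\begin{proposition}\label{fiber}
Let $(P,x)$ be a geometric cycle, where $x\in K_{G}^{0}(TP)$ and the fibers of
$P$ have dimension $m$. Then
\begin{equation}\label{formula}
d_{u}(\ind(P,x))=\epsilon_{m}\int_{TP^{u}/G^{u}}\ch(x)\Td(TP\otimes\C),
\end{equation}
where the sign $\epsilon_{m}$ depends only on $m$.
\end{proposition}
\begin{proof}
The point $u$ is a closed invariant subset of $G^{0}$, and the evaluation maps
and the Morita equivalence that define the index all commute with restriction
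to it. So we may assume that $G=G^{u}$. The principal bundle $P\to Q=P/G$ is
trivial, since $G$ is contractible. The crossed product of the tangent groupoid
of $P=Q\x G$ by $G$ is then equivalent to the product of the tangent groupoid
of $Q$ with the group $G$. After the Fourier transform, the index becomes the
families index $K^{0}(TQ\x G^{*})\to K^{0}(G^{*})$ of the product family with
fiber $Q$. Equation (\ref{formula}) is the cohomological form of the families
index theorem (\cite{AS4}).
\end{proof}

\section{A torus bundle that does not bound}

Let $\D$ be the rational quaternion algebra with $i^{2}=-1$, $j^{2}=3$ and
$ij=-ji$. Its norm form $x_{0}^{2}+x_{1}^{2}-3x_{2}^{2}-3x_{3}^{2}$ has no
nontrivial rational zero, by descent modulo $3$. So $\D$ is a division algebra,
while $V_{0}=\D\otimes\R$ is $M_{2}(\R)$. Let $\Lambda_{0}$ be the $\Z$-span of
$1,i,j,ij$. The elements of norm one in $\Lambda_{0}$ form a cocompact lattice
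in $SL_{2}(\R)$ (\cite[Ch.~5]{Katok}). Choose a torsion-free subgroup $\Delta$
of finite index in this lattice, and let $\Gamma=\Delta\x\Delta$ act on $V_{0}$
by
\[ (a,b)v=avb^{-1}. \]
This action preserves $\Lambda_{0}$ and the orientation. The group $\Gamma$
also acts freely on the product $\tB$ of two hyperbolic planes, and
$B=\tB/\Gamma$ is a product of two closed oriented surfaces. Fix
$\omega\in H^{4}(B)$ with $\int_{B}\omega=1$.

\begin{lemma}\label{cd}
Let $\Gamma'\subset\Gamma$ have a subgroup of finite index that fixes $k\geq1$
linearly independent vectors of $\Lambda_{0}$. Then $H^{q}(\Gamma';\Q)=0$ for
$q>\max(3-k,0)$.
\end{lemma}
\begin{proof}
By the transfer, we may assume that $\Gamma'$ itself fixes the vectors, say
$v_{1},\dots,v_{k}$. If $(a,b)\in\Gamma'$, then $b=v_{1}^{-1}av_{1}$. So the
first projection embeds $\Gamma'$ in the surface group $\Delta$, which settles
the case $k=1$. Further, $a$ commutes with the $k$ independent elements
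$v_{l}v_{1}^{-1}$. The centralizer of a noncentral element of $\D$ is a
quadratic field. So for $k=2$, the group $\Gamma'$ is an abelian subgroup of
$\Delta$, and hence is cyclic. For $k\geq3$, the element $a$ is central of norm
one, and so $a=1$ because $\Delta$ is torsion-free.
\end{proof}

Put $T=V_{0}/\Lambda_{0}$ and $H=T\rtimes\Gamma$, and let $H$ act on $\tB$
through $\Gamma$. In the rest of this section, $W$ is a manifold with a smooth
action of $H$ and a continuous $H$-map $W\to\tB$. The action is then proper,
and the stabilizer of each $w\in W$ is a subgroup $T_{w}$ of $T$. The pull-back
of $\omega$ to $W/H$ is again denoted by $\omega$. Let $S$ be the set of points
with infinite stabilizer. By the slice theorem, $T_{w'}\subset T_{w}$ for all
$w'$ near $w$, so that $S$ is closed.

\begin{proposition}\label{singular}
Suppose that $W$ has no boundary and that $T$ acts effectively on every
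component of $W$. Then $S$ has an invariant open neighborhood $N$ such that
$\omega=0$ in $H^{4}(N/H)$.
\end{proposition}
\begin{proof}
For $1\leq k\leq4$, let $S_{k}=\{w:\dim T_{w}=k\}$. The identity component of
$T_{w}$ is locally constant on $S_{k}$, and $S_{k}$ is locally the fixed
submanifold of this subtorus. So the components of $S_{k}$ are open in $S_{k}$.
Call them the {\em pieces of rank $k$}. They are $T$-invariant, and are
permuted by $\Gamma$.

Let $Z$ be a piece of rank $k$, let $A$ be the corresponding subtorus, and let
$\Gamma_{Z}$ be the stabilizer of $Z$ in $\Gamma$. The weights of $A$ on the
tangent space of $W$ at a point of $Z$ form a finite set, which does not depend
on the point. They span the dual of the Lie algebra of $A$. For otherwise some
circle in $A$ would act trivially on that tangent space, and hence on a
component of $W$. Now $\Gamma_{Z}$ normalizes $A$ and permutes the weights. So
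a subgroup of finite index in $\Gamma_{Z}$ acts trivially on $A$, and fixes $k$
independent vectors of $\Lambda_{0}$. Lemma~\ref{cd} therefore applies to every
subgroup of $\Gamma_{Z}$.

Choose an $H$-invariant distance $\rho$ on $W$, and for a piece $Z$ of rank $k$
put
\[ U_{Z}=\{w:\rho(w,Z)<\rho(w,S_{k}\setminus Z)\}, \]
the distance to the empty set being infinite. This is a $T$-invariant open
neighborhood of $Z$, and $\gamma U_{Z}=U_{\gamma Z}$ for $\gamma\in\Gamma$.
Distinct pieces of the same rank give disjoint sets. Let $N$ be the union of
all the $U_{Z}$, and let $\mathcal{N}$ be the nerve of this cover, with the
pieces as vertices. Take an $H$-invariant partition of unity on $N$ subordinate
to the four open sets $\bigcup_{Z\subset S_{k}}U_{Z}$. It defines a
$\Gamma$-map $N/T\to\mathcal{N}$, which is continuous because locally it takes
values in one simplex. Combining it with the map to $\tB$, we factor $N/H\to B$
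through $\mathcal{N}_{\Gamma}=(\mathcal{N}\x\tB)/\Gamma$.

It remains to show that $H^{4}(\mathcal{N}_{\Gamma})=0$. The vertices of a
simplex have distinct ranks. So $\dim\mathcal{N}\leq3$, and the stabilizer
$\Gamma_{\tau}$ of a simplex $\tau$ fixes its vertices. The skeleta of
$\mathcal{N}$ give a spectral sequence (\cite[VII.7]{Brown})
\[ E_{1}^{pq}=\prod_{\tau}H^{q}(\Gamma_{\tau};\Q)\ \Longrightarrow\
H^{p+q}(\mathcal{N}_{\Gamma}), \]
where $\tau$ runs over representatives of the orbits of $p$-simplices. Such a
simplex has a vertex of rank at least $p+1$. By Lemma~\ref{cd}, $E_{1}^{pq}=0$
for $q>\max(2-p,0)$. Since $p\leq3$, every term with $p+q=4$ is zero.
\end{proof}

We now allow $W$ to have a boundary. Let $J$ be the join of $\dim W+2$ copies of
$T$. This is a compact space with no reduced cohomology in degrees
$\leq\dim W$. The affine action of $H$ on $T$ induces an action on $J$, in
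which $T$ acts freely. So $H$ acts freely and properly on $W\x J$, and the
projection
\[ \pi:(W\x J)/H\to W/H \]
is a proper map. We say that a class $v\in H_{c}^{*}(\partial W/H)$ {\em extends
equivariantly} if $\pi^{*}v$ is the restriction of a class in
$H_{c}^{*}((W\x J)/H)$.

\begin{proposition}\label{bound}
Suppose that $W$ has an $H$-invariant orientation, and that $H$ acts freely on
$\partial W$. If $v\in H_{c}^{*}(\partial W/H)$ extends equivariantly, then
\[ \int_{\partial W/H}v\,\omega=0. \]
\end{proposition}
\begin{proof}
Discard the components of $W$ that do not meet $\partial W$. On each of the
others, $T$ acts effectively. Apply Proposition~\ref{singular} to the interior
of $W$, which contains $S$, to obtain $N$. Choose a smooth invariant function
$\phi:W\to[0,1]$ that is $0$ on $S$ and $1$ outside $N$, and a regular value
$c\in(0,1)$. Then $C=\{\phi\geq c\}$ is a manifold with boundary
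$\partial W\sqcup\phi^{-1}(c)$. It is closed in $W$, and all of its stabilizers
are finite. Since $H$ preserves the orientations of $W$ and of $T$, the
quotient $C/H$ is an oriented orbifold with boundary.

Over $C/H$, the fibers of $\pi$ are quotients of $J$ by finite groups. They
have no reduced rational cohomology in degrees $\leq\dim W$. By the
Vietoris--Begle theorem, $\pi^{*}$ is an isomorphism on $H_{c}^{*}$ in these
degrees, both over $C/H$ and over $\partial W/H$. It follows that $v$ is the
restriction of a class $v'\in H_{c}^{*}(C/H)$. Stokes' theorem gives
\[ \int_{\partial W/H}v\,\omega+\int_{\phi^{-1}(c)/H}v'\omega=0. \]
The second integral vanishes because $\phi^{-1}(c)\subset N$.
\end{proof}

In particular, taking $v=1$, the free $H$-manifold $\tB\x T$ is not the
boundary of any $H$-compact, invariantly oriented $W$. The next lemma will show
that K-theory does not detect this. Let $V=(\tB\x V_{0})/\Gamma$, a vector
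bundle over $B$. Let $\Lambda\subset V$ be its bundle of lattices, and let
$\Lambda^{*}\subset V^{*}$ be the bundle of dual lattices.

\begin{lemma}\label{section}
The bundle $V$ has a hermitian structure. There are $r>0$ and a smooth section
$\sigma$ of $V^{*}$ such that the open disc bundle
$O=\{\xi\in V^{*}:|\xi-\sigma|<r\}$ is disjoint from $\Lambda^{*}$.
\end{lemma}
\begin{proof}
On each of the two surfaces, reduce the structure group from $SL_{2}(\R)$ to
$SO(2)$. This gives complex line bundles $L_{1},L_{2}$ on $B$, pulled back from
the two factors. Write $M_{2}(\R)=\C\oplus\C\kappa$, where $\kappa$ is a
reflection. The element $(e^{i\alpha},e^{i\beta})$ acts on the two summands by
$e^{i(\alpha-\beta)}$ and $e^{i(\alpha+\beta)}$. So
$V\cong L_{1}L_{2}^{-1}\oplus L_{1}L_{2}$, and the Euler class of $V$ is
$c_{1}(L_{1})^{2}-c_{1}(L_{2})^{2}=0$ in $H^{4}(B;\Z)$. For an oriented bundle
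of rank $4$ over a $4$-manifold, this is the only obstruction to a nowhere zero
section. Choose $r$ so that all nonzero elements of $\Lambda^{*}$ are longer
than $2r$, and take $\sigma$ of constant length $r$.
\end{proof}

\section{Construction of a class that is not an index}

Let $\theta$ be the coordinate on $S^{1}=\R/2\pi\Z$, and put $t=\sin\theta$. In
the vector bundle $V\x S^{1}$ over $B\x S^{1}$, take the bundle of subgroups
whose fiber is $t^{-1}\Lambda_{b}$ when $t\neq0$ and is $0$ when $t=0$. Its
nonzero sheets go to infinity as $t\to0$. So it is a closed submanifold, and it
projects to the base by a local diffeomorphism. The quotient is therefore a
Hausdorff Lie groupoid $G$, with
\[ G^{0}=B\x S^{1},\qquad
G^{(b,\theta)}=\begin{cases}V_{b}/t^{-1}\Lambda_{b}&(\theta\neq0,\pi),\\
V_{b}&(\theta=0,\pi).\end{cases} \]
Near $\theta=0$ and $\theta=\pi$, this is the adiabatic deformation
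(\cite{NWX}) of the torus bundle $V/\Lambda$. The orientation and the Lebesgue
measures of $V$ give orientations of the fibers of $G$ and a Haar system. The
groupoid $G$ is amenable, since normalized radial bump functions on $V$, dilated
more and more, push forward to an approximate invariant mean.

Fix $b\in B$, and write $d_{0}$ and $d_{\pi}$ for the homomorphisms $d_{u}$ of
\S 2 at the units $(b,0)$ and $(b,\pi)$.

\begin{proposition}\label{class}
There is $y\in K_{0}(C^{*}_{red}(G))$ with $d_{0}(y)=1$ and $d_{\pi}(y)=0$.
\end{proposition}
\begin{proof}
The duals of the fibers of $G$ make up the closed set
\[ \hat{G}=\{(\xi,\theta)\in V^{*}\x S^{1}:t=0\text{ or }\xi\in t\Lambda^{*}\}. \]
Summation over the fibers of $V\x S^{1}\to G$ is a $^{*}$-homomorphism from
$C_{c}(V\x S^{1})$ onto $C_{c}(G)$. On Fourier transforms it is restriction to
$\hat{G}$. The reduced norm on $C_{c}(G)$ is the supremum of the norms on the
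fibers, and so $C^{*}_{red}(G)=C_{0}(\hat{G})$.

With $O$ as in Lemma~\ref{section}, put
$\Omega=\hat{G}\cap(O\x[-\pi/2,\pi/2])$. The projection $\Omega\to O$ is
proper. At $\theta=\pm\pi/2$ the set $\hat{G}$ is $\Lambda^{*}$, which misses
$O$. So $\Omega$ is open in $\hat{G}$. Pull the Thom class of
$K^{0}(O)\cong K^{0}(V^{*})$ back to $\Omega$, and extend it by zero to
$\hat{G}$. The resulting class restricts to a Bott generator on
$V_{b}^{*}\x\{0\}$ and to zero on $V_{b}^{*}\x\{\pi\}$. Let $y$ be this class
or its negative.
\end{proof}

\begin{lemma}\label{free}
Let $P$ be a proper $G$-manifold and let $K\subset P$ be compact. Then $G$ acts
freely on the part of $GK$ where $|t|$ is small enough.
\end{lemma}
\begin{proof}
By properness, the stabilizers of the points of $K$ lie in a compact subset of
$G$. So they lie in the image of the closed disc bundle of some radius $R$ in
$V\x S^{1}$. Let $|t|$ be so small that the kernel of
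$V_{b'}\to G^{(b',\theta)}$ has no nonzero element of length $\leq3R$, for any
$b'\in B$. If $0<|v|\leq R$, then some integer multiple of $v$ has length in
$(R,2R]$, and this multiple is at distance more than $R$ from the kernel. So the
image of the disc contains no nontrivial subgroup.
\end{proof}

\begin{proposition}\label{equal}
For every geometric cycle $(P,x)$ with $x\in K_{G}^{0}(TP)$, we have
\[ d_{0}(\ind(P,x))=d_{\pi}(\ind(P,x)). \]
\end{proposition}
\begin{proof}
By continuity of K-theory, $x$ is extended by zero from an invariant open
subset of $P$ contained in $GK$ for some compact $K$. Only finitely many
dimensions occur there, so by additivity we may assume that $P$ has constant
dimension. For a unit $u$ over which the action is free, let $n(u)$ be the
integral in (\ref{formula}). By Proposition~\ref{fiber}, we have to show that
$n(b,0)=n(b,\pi)$.

These two integrals are unchanged if we replace $P$ by the open subset just
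mentioned. By Lemma~\ref{free}, there is then $\epsilon\in(0,\pi/2)$ such that
the action is free for $\theta$ in a neighborhood of
$[0,\epsilon]\cup[\pi-\epsilon,\pi]$. For an interval or a point $I$, let
$Y_{I}$ be the part of $TP$ over $B\x I$.

The map $Y_{[0,\epsilon]}/G\to B\x[0,\epsilon]$ is a submersion with oriented
fibers. The function $n$ is the degree zero part of the integral along its
fibers of the compactly supported class $v=\ch(x)\Td(TP\otimes\C)$. So $n$ is
constant on $B\x[0,\epsilon]$. The same holds at the other end, and therefore
\begin{equation}\label{ends}
n(b,0)=\int_{Y_{\epsilon}/G}v\,\omega,\qquad
n(b,\pi)=\int_{Y_{\pi-\epsilon}/G}v\,\omega.
\end{equation}

Now let $I=[\epsilon,\pi-\epsilon]$. Over $I$, multiplication by $t>0$
identifies $G$ with $(V/\Lambda)\x I$ and preserves the orientations of the
fibers. So $W=\tB\x_{B}Y_{I}$ is an $H$-manifold with boundary over $\tB$, and
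$W/H=Y_{I}/G$. The action on $\partial W$ is free. The orientations of $I$ and
$\tB$, with the symplectic orientations of the $TP^{u}$, give $W$ an invariant
orientation. Up to an overall sign, $\partial W/H$ is the difference of the two
oriented manifolds in (\ref{ends}).

We claim that the class $v$ on $\partial W/H$ extends equivariantly. The space
$(W\x J)/\Gamma$ is a free and proper $G$-space with quotient $(W\x J)/H$, and
its projection to $Y_{I}$ is a proper $G$-map. So $x$ pulls back to a class in
$K^{0}((W\x J)/H)$, and $TP\otimes\C$ gives a vector bundle on the same space.
The Chern character of the first times the Todd class of the second restricts
to $\pi^{*}v$ over the boundary. This proves the claim.
Proposition~\ref{bound} now shows that the two integrals in (\ref{ends}) are
equal.
\end{proof}

We can now prove Theorem~\ref{main}(i). The homomorphism $d_{0}-d_{\pi}$ is
onto $\Z$ by Proposition~\ref{class}, and it vanishes on all indices by
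Proposition~\ref{equal}. So no nonzero multiple of $y$ is in the range of the
geometric assembly map. Since $G$ is amenable, the assembly map
$\Kt_{*}(G)\to K_{*}(C^{*}_{red}(G))$ is an isomorphism (\cite{Tu2}). Hence no
nonzero multiple of the preimage of $y$ is in the range of $\lambda$.

\section{Proper actions of Lie groups}

We return to the group $H=T\rtimes\Gamma$, and write
$K_{*}^{H}(Y)=KK_{*}^{H}(C_{0}(Y),\C)$. Let $X$ be obtained from
$\tB\x T\x[-1,1]$ by collapsing the factor $T$ at both ends. A triangulation of
$B$ makes $X$ a finite $H$-CW complex, with stabilizers $T$ and $1$. The open
subset $X'=\tB\x T\x(-1,1)$ is a connected oriented $9$-manifold. Forgetting
the action and restricting to a small open ball in $X'$ gives a homomorphism
\[ \deg:K_{1}^{H}(X)\to KK_{1}(C_{0}(\R^{9}),\C)=\Z, \]
which does not depend on the ball.

\begin{proposition}\label{onto}
The homomorphism $\deg$ is surjective.
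\end{proposition}
\begin{proof}
The hermitian structure on $V$ gives each fiber of $q:\tB\x T\to\tB$ a flat
metric and a graded spinor bundle. Let $D$ be the family of Dirac operators on
these fibers, twisted by the flat connections $d-2\pi i\sigma$, where $\sigma$
is as in Lemma~\ref{section}. This family is $H$-invariant. On the Fourier mode
$\xi\in\Lambda^{*}$, the operator $D^{2}$ is the scalar
$4\pi^{2}|\xi-\sigma|^{2}\geq4\pi^{2}r^{2}$. So $F=D|D|^{-1}$ is an invariant,
odd, self-adjoint morphism of the Hilbert bundle of $L^{2}$-spinors along the
fibers, and $F^{2}=1$. It defines a class
\[ \alpha\in KK^{H}(C_{0}(\tB\x T),C_{0}(\tB)). \]
When the left action is restricted to $C_{0}(\tB)$, which commutes with $F$,
this Kasparov module becomes degenerate.

Let $z\in K_{0}^{H}(\tB\x T)$ be the product of $\alpha$ with the Dolbeault
class of $\tB$. Then $q_{*}z=0$. If the action is forgotten, the family $D$ is
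homotopic to a constant one, since $\tB$ is contractible. So $z$ becomes the
product of fundamental classes of $\tB$ and $T$.

The extension
\[ 0\to C_{0}(X')\to C_{0}(X)\to C_{0}(\tB)\oplus C_{0}(\tB)\to0 \]
has an equivariant, completely positive, contractive splitting, given by linear
interpolation. So it has a six-term exact sequence in $KK^{H}$ (\cite{BS}).
Under the identification $K_{1}^{H}(X')=K_{0}^{H}(\tB\x T)$, the two components
of the boundary map are $\pm q_{*}$. Hence $z$ lifts to $K_{1}^{H}(X)$, and any
lift has degree $\pm1$.
\end{proof}

An odd {\em Baum--Douglas cycle} for $X$ (\cite{BD,BHS}) is a triple
$(M,E,\phi)$. Here $M$ is an odd-dimensional, proper, $H$-compact manifold
without boundary, with an equivariant Spin$^{c}$ structure, $E$ is a complex
$H$-vector bundle on $M$, and $\phi:M\to X$ is a continuous $H$-map. Its class
is the image under $\phi_{*}$ of the class of the Dirac operator twisted by
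$E$.

\begin{proposition}\label{zero}
The class of every Baum--Douglas cycle has degree zero.
\end{proposition}
\begin{proof}
The action on $\phi^{-1}(X')$ is free, so $H$-maps from this set to $X'$ are
sections of a smooth bundle over its quotient. After an equivariant homotopy,
we may therefore assume that $\phi$ is smooth over $\tB\x T\x(-1/2,1/2)$. In
this band, choose a regular value of $\phi$ whose last coordinate $s$ is also a
regular value of the last coordinate of $\phi$. The map $\phi$ is proper, so
the corresponding fiber $Z$ is a closed manifold, and $\phi$ is a product over
a small ball. The degree of the cycle is thus the index of the twisted Dirac
operator of $Z$. Up to sign, this is
\[ \int_{Z}v,\qquad v=\ch(E)\,e^{c_{1}(L)/2}\hat{A}(TM), \]
where $L$ is the determinant line bundle of the Spin$^{c}$ structure.

Let $W$ be the part of $M$ on which the last coordinate of $\phi$ is at least
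$s$. The quotient $W/H$ is compact, and $H$ acts freely on $\partial W$. The
bundles $E$, $L$ and $TM$ are equivariant. So $v$ is defined on $\partial W/H$
and extends equivariantly. The manifold $Z$ is a regular fiber of the map
$\partial W/H\to(\tB\x T)/H=B$, and so it is Poincar\'e dual to $\pm\omega$. By
Proposition~\ref{bound}, $\int_{Z}v=\pm\int_{\partial W/H}v\,\omega=0$.
\end{proof}

Propositions~\ref{onto} and~\ref{zero} together give Theorem~\ref{groups}.

\section{Foliation groupoids}

In this section $G$ is a Lie groupoid with discrete isotropy groups. It is
Morita equivalent to an \'etale Lie groupoid (\cite{CM}). Such an equivalence
matches proper spaces, $G$-compact spaces, $G$-manifolds and their maps. So in
the geometric constructions we can take $G$ to be \'etale.

Let $Y$ be a proper $G$-space, and let $F$ be the (finite) stabilizer of a
point $y$ over $u$. Bisections through the elements of $F$ make $F$ act on a
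small open neighborhood $U$ of $u$. By properness, $y$ has an $F$-invariant
open neighborhood $Y'$ over $U$ such that every arrow between points of $Y'$
belongs to one of these bisections. Then $GY'\cong G\x_{F}Y'$. This gives a
$G$-map
\begin{equation}\label{local}
GY'\to s^{-1}(U)/F,
\end{equation}
where $s$ is the source map, and the target is a proper $G$-manifold. In these
charts, the usual approximation arguments for finite groups apply. They show
that equivariant vector bundles on proper $G$-manifolds, and isomorphisms
between them, can be made smooth, and that a continuous $G$-map between proper
$G$-manifolds is $G$-homotopic to a smooth one.

We use the following case of Pardon's theorem (\cite[Theorem 1.1]{Pardon}):
{\em on a finite-dimensional, proper, $G$-compact space for an \'etale groupoid
$G$, there is a complex $G$-vector bundle of constant positive rank whose fibers
are multiples of the regular representations of the stabilizers.}

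\begin{proposition}\label{thicken}
Every proper, $G$-compact $G$-space $Y$ has a $G$-map to a proper $G$-manifold.
\end{proposition}
\begin{proof}
By (\ref{local}), $Y$ is covered by finitely many invariant open sets that have
such maps. We use induction on their number, the case of one set being trivial.
Let $U_{2}$ be the last of them and $U_{1}$ the union of the others. Choose an
invariant continuous function $\chi$ on $Y$ that is $-2$ outside $U_{2}$ and
$3$ outside $U_{1}$. Put
\[ Y_{1}=\{\chi\leq2\},\qquad Y_{2}=\{\chi\geq-1\},\qquad Y_{0}=Y_{1}\cap Y_{2}. \]
By induction there are $G$-maps $f_{i}:Y_{i}\to P_{i}$ to proper $G$-manifolds
for $i=1,2$. Let $P_{0}=P_{1}*P_{2}$, with projections $q_{1},q_{2}$, and let
$f_{0}=(f_{1},f_{2}):Y_{0}\to P_{0}$. We may shrink each $P_{i}$ to an
invariant open neighborhood of $f_{i}(Y_{i})$, as long as $q_{1}$ and $q_{2}$
remain defined. Our aim is to replace $q_{1}$ and $q_{2}$ by open embeddings of
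one and the same manifold.

Choose $G$-compact invariant neighborhoods $C_{i}$ of $f_{i}(Y_{i})$, with
$q_{i}(C_{0})$ in the interior of $C_{i}$ for $i=1,2$. The maps
$C_{1}\leftarrow C_{0}\to C_{2}$ are proper, and their double mapping cylinder
is a proper, $G$-compact space. Apply Pardon's theorem to it, and shrink $P_{i}$
to the interior of $C_{i}$. We obtain smooth hermitian $G$-bundles $E_{i}$ of
some rank $n$ on $P_{i}$, on which the stabilizers act faithfully. By homotopy
invariance along the cylinder,
\[ q_{1}^{*}E_{1}\cong E_{0}\cong q_{2}^{*}E_{2}. \]

The action of $G$ on the unitary frame bundle of $E_{i}$ is free and proper.
Its quotient $M_{i}$ is a $U(n)$-manifold, and $G$-vector bundles on $P_{i}$
correspond to $U(n)$-vector bundles on $M_{i}$. For a real representation $R$
of $U(n)$, let $R_{i}$ be the bundle on $P_{i}$ associated with $R$ and
$E_{i}$. Shrink the $P_{i}$ once more, so that the new $M_{i}$ are relatively
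compact in the old ones. Over a compact set, every $U(n)$-vector bundle is a
summand of a product bundle (\cite[Proposition 2.4]{Segal}), and a relatively
compact invariant open subset of a $U(n)$-manifold embeds equivariantly in a
representation (the Mostow--Palais theorem, \cite[VI.4]{Bredon}). So for
suitable $R$, there are $G$-bundles $F_{i}$ with
\[ TP_{i}\oplus F_{i}\cong R_{i}\qquad(i=0,1,2), \]
and there is an equivariant embedding of $M_{0}$ in $R$. For $i=1,2$, the
resulting embedding $M_{0}\to M_{i}\x R$ corresponds to a $G$-embedding $e_{i}$
of $P_{0}$ in the total space of $R_{i}$, lying over $q_{i}$.

Let $\nu_{i}$ be the normal bundle of $e_{i}(P_{0})$ in the total space of
$R_{i}\oplus F_{i}$. Then $TP_{0}\oplus\nu_{i}\cong R_{0}\oplus R_{0}$. Let
$Q_{i}$ be the total space of $R_{i}\oplus F_{i}\oplus R_{i}$. The normal
bundle of $e_{i}(P_{0})$ in $Q_{i}$ is
\[ \nu_{i}\oplus R_{0}\cong\nu_{i}\oplus TP_{0}\oplus F_{0}\cong
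R_{0}\oplus R_{0}\oplus F_{0}, \]
which is the same for $i=1$ and $i=2$. Let $N$ be its total space. The
fiberwise exponential maps of invariant metrics give tubular neighborhoods,
that is, open $G$-embeddings $N\to Q_{i}$ that restrict to $e_{i}$ on the zero
section. Use them to form
\[ P=(Q_{1}\x(-\infty,0))\cup(N\x\R)\cup(Q_{2}\x(1,\infty)). \]
The last coordinate $\tau$ is a continuous invariant function on $P$. The sets
$\{\tau<1\}$ and $\{\tau>0\}$ are invariant open subsets of $Q_{1}\x\R$ and
$Q_{2}\x\R$ respectively. It follows that $P$ is a Hausdorff $G$-manifold and
that the action is proper.

Finally, regard $P_{1},P_{0},P_{2}$ as the zero sections of $Q_{1},N,Q_{2}$.
Send $y\in Y$ to $(f(y),\chi(y))\in P$, where
\[ f=\begin{cases}
f_{1}&(\chi\leq-1),\\
(2\chi+2)\,e_{1}f_{0}&(-1\leq\chi\leq-1/2),\\
f_{0}&(-1/2\leq\chi\leq3/2),\\
(4-2\chi)\,e_{2}f_{0}&(3/2\leq\chi\leq2),\\
f_{2}&(\chi\geq2),
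\end{cases} \]
and the scalars act in the fibers of $Q_{i}\to P_{i}$. The formulas agree where
they overlap, and so they define a $G$-map $Y\to P$.
\end{proof}

We now prove Theorem~\ref{main}(ii). By (\ref{dual}), a geometric cycle is the
same thing as a proper $G$-manifold $P$ with a class in $h_{*}(P)$.

A class in $\Kt_{*}(G)$ comes from $h_{*}(Y)$ for some $G$-compact
$Y\subset\EG$. Proposition~\ref{thicken} gives a map $Y\to P$. By the universal
property of $\EG$, the composite $Y\to P\to\EG$ is $G$-homotopic to the
inclusion. So the class comes from $h_{*}(P)$, and $\lambda$ is surjective.

Suppose next that $z\in h_{*}(P)$ maps to zero in $\Kt_{*}(G)$. Represent it by
$z_{0}\in h_{*}(Y_{0})$, where $Y_{0}\subset P$ is $G$-compact. Choose an
invariant open set $P'\supset Y_{0}$ with $G$-compact closure, and let $z'$ be
the image of $z_{0}$ in $h_{*}(P')$. The classifying map takes $P'$ into a
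$G$-compact subset $Y$ of $\EG$. After enlarging $Y$, we may assume that
$z_{0}$ maps to zero in $h_{*}(Y)$. Compose with a map from $Y$ to a proper
$G$-manifold $Q$, given by Proposition~\ref{thicken}, and deform the composite
to a smooth $G$-map $f:P'\to Q$. Then $f_{*}z'=0$, and so
\[ (P,z)\sim(P',z')\sim(Q,0). \]
Hence $\lambda$ is injective, and the proof of Theorem~\ref{main} is complete.

\end{document}
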